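\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\def\R{{\mathbb R}}
\def\we{{\mathbf w}}
\def\ve{{\mathbf v}}
\def\ee{{\mathbf e}}
\def\e{\varepsilon}
\def\om{\omega}
\def\LL{{\mathcal L}}
\def\GG{{\mathcal G}}
\def\KK{{\mathcal K}}
\def\UU{{\mathcal U}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1.}}
\newcommand{\prf}[1]{\bigskip\noindent{\bf\large Proof of Theorem~\ref{#1}.}}

\begin{document}

\title{The basic velocity estimate for plane steady\\ Navier--Stokes flows at the $L^1$ endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a steady Navier--Stokes flow in a disk, Korobkov and Ren bounded the difference of the velocity means over two concentric circles by the $L^2$ norm of the gradient between them. We show that this norm can be replaced by the scale-invariant Morrey norm with exponent $q$ exactly when $q\ge1$, and that up to a logarithm only the vorticity enters. The proof rests on a pointwise estimate, uniform in the Reynolds number, whose only small-scale term measures the strongest eddy of the flow. This term cannot be omitted: we prove that Sadovskii's vortex pair is a vanishing viscosity limit of exact unforced steady solutions.
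\end{abstract}

\section{Introduction and main results}

Let $(\we,p)$ be a smooth, and hence real-analytic, solution of
\begin{equation}\tag{NS}\label{NS}
-\Delta\we+(\we\cdot\nabla)\we+\nabla p=\mathbf0,\qquad \nabla\cdot\we=0
\end{equation}
in a plane domain, with vorticity $\om=\partial_xw_2-\partial_yw_1$. We write $B_r(z)$ and $S_r(z)$ for disks and circles, omitting the center if it is the origin. Further, $\Omega_{r_1,r_2}=\{r_1<|z|<r_2\}$, $\bar\we(r)$ is the mean of $\we$ over $S_r$, and $\we_B$ is its mean over a disk $B$. Unless stated otherwise, constants $C$ are universal.

For a general function with finite Dirichlet integral, the means over $S_{r_1}$ and $S_{r_2}$ can differ by $\sqrt{\ln(r_2/r_1)}$ times the Dirichlet norm. This loss is a central difficulty in plane exterior problems. Gilbarg and Weinberger \cite{GW} found that it does not occur for the pressure. Estimates of the same kind for the velocity, called \emph{basic estimates}, go back to \cite{GKR}. For solutions in a whole disk, the following two are known. Put
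$$D=\int_{\Omega_{r_1,r_2}}|\nabla\we|^2,\qquad D_\om=\int_{\Omega_{r_1,r_2}}\om^2.$$

\begin{theorem}[Korobkov--Ren \cite{KR}]\label{tKR}
If $\we$ solves \eqref{NS} in $B_R$ and $0\le r_1<r_2\le R$, then
$|\bar\we(r_2)-\bar\we(r_1)|\le C\sqrt D$.
\end{theorem}

\begin{theorem}[Korobkov--Zhuang \cite{KZ}]\label{tKZ}
In the same setting,
$|\bar\we(r_2)-\bar\we(r_1)|\le C\sqrt{D_\om\ln(2+D/D_\om)}$.
\end{theorem}

The logarithm in Theorem~\ref{tKZ} cannot be deleted \cite{KZ}; see also \cite{K} on the sharpness of this estimate. Both theorems lose their force in the presence of thin layers, which are typical at high Reynolds number. A wake of width $\delta$ and unit velocity defect has $D\approx D_\om\approx1/\delta$, although the velocity changes only by~$1$. The following Morrey norms stay bounded on such a wake:
$$
M=\sup_{z\in\R^2,\,r>0}\frac1r\int_{B_r(z)\cap\Omega_{r_1,r_2}}|\nabla\we|,\qquad
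M_\om=\sup_{z\in\R^2,\,r>0}\frac1r\int_{B_r(z)\cap\Omega_{r_1,r_2}}|\om| .
$$
Our first result is that they suffice.

\begin{theorem}[the endpoint basic estimate]\label{tmain}
Let $\we$ solve \eqref{NS} in $B_R$, let $0\le r_1<r_2\le R$, and let $M<\infty$. Then
\begin{equation}\label{main1}
|\bar\we(r_2)-\bar\we(r_1)|\le C\,M_\om\ln\Bigl(2+\frac M{M_\om}\Bigr)\le C'M .
\end{equation}
Moreover, for every $N\ge8$,
\begin{equation}\label{main2}
\osc_{Nr_1\le|z|\le r_2/N}\we\le C\Bigl(M_\om+\frac MN\Bigr).
\end{equation}
\end{theorem}

The middle term of \eqref{main1} is read as $0$ if $M_\om=0$. Since $M\le\sqrt{\pi D}$, estimate \eqref{main1} contains Theorem~\ref{tKR}. It also allows the weak norm $\|\nabla\we\|_{L^{2,\infty}}$ in place of $\sqrt D$. Estimate \eqref{main2} contains Theorem~\ref{tKZ}, because it yields
\begin{equation}\label{main3}
|\bar\we(r_2)-\bar\we(r_1)|\le C\sqrt{D_\om\ln(2+M^2/D_\om)} .
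\end{equation}
By the counterexample of \cite{KZ}, the logarithm in \eqref{main1} cannot be deleted either. We do not claim that its order of growth is optimal.

Theorem~\ref{tmain} comes from a pointwise estimate which requires even less. For a disk $B$ define the \emph{eddy strength}
$$\Lambda(B)=\sup_{B_\rho(z)\subset B}\ \rho\inf_{B_\rho(z)}|\om| .$$
Note the infimum: a disk contributes only if the vorticity is large at all of its points.

\begin{theorem}\label{tpw}
If $\we$ solves \eqref{NS} in $B_R$, then
\begin{equation}\label{pw}
\osc_{B_{R/2}}\we\le C\biggl(\frac1{R^2}\int_{B_R}|\we-\we_{B_R}|+\frac1R\int_{B_R}|\om|+\Lambda(B_R)\biggr).
\end{equation}
\end{theorem}

Let $[\we]_{BMO(B)}$ be the supremum of the mean oscillations of $\we$ over the subdisks of $B$. Integrating $\om$ by parts against $(\rho^2-|\cdot-z|^2)_+$ gives $\Lambda(B)\le4[\we]_{BMO(B)}$. Hence we have

\begin{corollary}\label{cbmo}
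If $\we$ solves \eqref{NS} in $B_R$, then
$$\osc_{B_{R/2}}\we\le C\Bigl([\we]_{BMO(B_R)}+\frac1R\int_{B_R}|\om|\Bigr).$$
\end{corollary}

\subsection{Sharpness and Sadovskii's vortex pair}

For $q>0$ put $M_q=\sup_{z,r}r^{1-2/q}\|\nabla\we\|_{L^q(B_r(z)\cap\Omega_{r_1,r_2})}$, so that $M_1=M$ and $M_2=\sqrt D$. One might hope to go below $q=1$, or to dispense with the supremum over small disks. Neither is possible.

\begin{theorem}\label{tsharp}
{\rm(a)} There are solutions $\we_k$ of \eqref{NS} near $\overline B_1$ such that $|\we_k(0)-\bar\we_k(r)|\to\infty$ for every $r\in(0,1]$, while $[\we_k]_{BMO(B_1)}$ and each of the quantities $M_q$, $q<1$, taken with $r_1=0$, $r_2=1$, remain bounded.

{\rm(b)} There are solutions $\we_k$ of \eqref{NS} near $\overline B_1$ and numbers $U_k>0$ such that $|\we_k(0)-\bar\we_k(1)|\ge U_k$, while for all $q<2$ and $r\in(0,1)$
$$\|\nabla\we_k\|_{L^q(B_1)}+\|\nabla\we_k\|_{L^2(\Omega_{r,1})}+\sup_{\Omega_{r,1}}|\we_k-U_k\ee_1|=o(U_k).$$
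\end{theorem}

Thus \emph{the estimate $|\bar\we(r_2)-\bar\we(r_1)|\le C_qM_q$ holds if and only if $q\ge1$.} None of the three terms in \eqref{pw} can be dropped: the first is needed for potential flows, the second by (a), and the third by (b). Part (b) also shows that the maximum modulus estimate $\osc_B\we\le C\osc_{\partial B}\we$ fails for every universal constant $C$.

The flows in (b) contain a tiny copy of Sadovskii's pair of touching vortex patches \cite{S}. Its existence was proved independently in \cite{CJS,HT}. We use the following form of the result, in which $\GG$ is the Green operator of $-\Delta$ in the half-plane $\{y>0\}$.

\begin{theorem}[Huang--Tong {\cite[Section~2]{HT}}]\label{tHT}
There are $U_0>0$ and an even function $f\in C[-1,1]$, positive and analytic on $(-1,1)$, with $f(1)=0$, $f'<0$ on $(0,1)$ and $f'(1-)=-\infty$, such that
$$\Psi_0=\GG1_\Pi-U_0y,\qquad \Pi=\{|x|<1,\ 0<y<f(x)\},$$
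vanishes on the graph $\Gamma$ of $f$.
\end{theorem}

Extend $\Psi_0$ oddly in $y$. Then $\ve_0=\nabla^\perp\Psi_0=(-\partial_y\Psi_0,\partial_x\Psi_0)$ is a steady Euler flow in $\R^2$.

\begin{theorem}\label{tS}
For every $R>0$ there are $\nu_n\to0$ and solutions $\ve_n$ of the unforced steady Navier--Stokes system with viscosity $\nu_n$ in $B_R$ such that $\ve_n\to\ve_0$ in $W^{1,q}(B_R)$ for all $q<\infty$.
\end{theorem}

Sadovskii flows appear in the formal asymptotic theory of steady wakes \cite{Ch}. For rigorous results on other inviscid limits with closed streamlines, see \cite{FGLT,GXX}.

\medskip
The proofs run as follows. The Bernoulli function $\Phi=p+\frac12|\we|^2$ has no interior maxima, and the main task is to bound the depth of its minima. Amick \cite{A} observed that $\Phi-\om\psi$, where $\psi$ is the stream function, is monotone along level curves of $\om$. From this we derive a version of the Prandtl--Batchelor theorem \cite{B} which holds at every viscosity (Lemma~\ref{lPB}). It forces a deep minimum of $\Phi$ to lie in a strong eddy (Lemma~\ref{lmin}). Once $\Phi$ is controlled, the pressure and the flow angle solve an elliptic system away from stagnation points. For Euler flows, the equation for the angle was used by Hamel and Nadirashvili \cite{HN}. In passing to annuli we borrow the use of the vorticity maximum principle at small radii from \cite{KR}, and the separation of the holomorphic part from \cite{KZ}. Theorems~\ref{tKR} and~\ref{tKZ} themselves are not used. In Theorem~\ref{tS} the two eddies are fed by a thin filament of vorticity coming from upstream. A small harmonic correction holds them in place, so no nondegeneracy of $\ve_0$ is needed.

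Section~\ref{sprel} contains the auxiliary estimates, and Section~\ref{sproofs} the proofs of the theorems.

\section{Preliminaries}\label{sprel}

Let $\we=\nabla^\perp\psi$ solve \eqref{NS} in a disk, and put $\LL=\Delta-\we\cdot\nabla$. The following identities are classical (see \cite{GW,A}):
\begin{equation}\label{id}
\nabla\Phi=\om\nabla\psi+\nabla^\perp\om,\qquad \LL\om=0,\qquad \LL\Phi=\om^2,
\end{equation}
\begin{equation}\label{BS}
\bar\we(\rho_2)-\bar\we(\rho_1)=\frac1{2\pi}\int_{\Omega_{\rho_1,\rho_2}}\frac{\om\,z^\perp}{|z|^2}.
\end{equation}
So $\om$ obeys the two-sided maximum principle, and $\Phi$ the one-sided one. Where $\we\ne\mathbf0$, let $\theta$ be a local branch of its argument. Incompressibility gives $(\we\cdot\nabla)\we=|\we|^2\nabla^\perp\theta$, and therefore
\begin{equation}\label{angle}
\nabla p+|\we|^2\nabla^\perp\theta=\nabla^\perp\om .
\end{equation}
We freely use the scaling $\we\mapsto\lambda\we(\lambda\,\cdot)$, which preserves \eqref{NS}.

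\subsection{A minimum principle for the Bernoulli function}

In this subsection $\we$ is a solution near a closed disk $\overline B$ with boundary $S$. Put
$$V=\int_S\bigl(|\om||\we|+|\nabla\om|\bigr)\,ds$$
and normalize the pressure by $\max_S\Phi=0$. Then $-V\le\Phi\le0$ on $S$, and $\Phi\le0$ in $B$.

\begin{lemma}\label{lPB}
If $G\subset B$ is open and connected and $|\om|\ge s_0>0$ in $G$, then
$$\osc_G\Bigl(\psi-\frac\Phi\om\Bigr)\le\frac{6V}{s_0}.$$
\end{lemma}

\begin{proof}
After a reflection we may assume that $\om\ge s_0$ in $G$. If $\om$ is constant, so is $\psi-\Phi/\om$, by \eqref{id}. Assume that it is not. Call $s>0$ \emph{regular} if it is a regular value of both $\om|_{\overline B}$ and $\om|_S$. Almost every $s$ is regular.

For regular $s$ the set $\{\om=s\}$ contains no closed curve, by the maximum principle. It is therefore a finite union of disjoint crosscuts of $B$. Each component $E$ of $B\cap\{\om>s\}$ is thus bounded by one Jordan curve, which consists of such crosscuts and of arcs of $S$. By \eqref{id},
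$$\nabla(\Phi-s\psi)=(\om-s)\nabla\psi+\nabla^\perp\om .$$
On the crosscuts $\nabla\om$ points into $E$. Hence, as one goes around $\partial E$, the function $\Phi-s\psi$ is monotone on all the crosscuts in the same sense. On the arcs of $S$ we have $0\le\om-s\le\om$, so its total variation there is at most $V$. The increments around $\partial E$ add up to zero. So the total variation on $\partial E$ is at most $2V$, and
\begin{equation}\label{loop}
\osc_{\partial E}(\Phi-s\psi)\le V.
\end{equation}

Let $z\in G$ be such that $s=\om(z)$ is regular. These points are dense in $G$, since $\om$ is not constant on any disk. Choose $E$ with $z\in\partial E$, and a point $z_*\in\partial E\cap S$. By \eqref{loop},
$$\Bigl|\psi(z)-\frac{\Phi(z)}{\om(z)}-\psi(z_*)\Bigr|\le\frac{2V}{s_0}.$$
Now take a regular $s'<s_0$, and the component $E'$ of $B\cap\{\om>s'\}$ containing $G$. It contains all the sets $E$ just chosen, so all the points $z_*$ lie in $\partial E'\cap S$. On that set $\osc\psi\le2V/s'$, again by \eqref{loop}. Let $s'\to s_0$.
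\end{proof}

\begin{lemma}\label{lmin}
If $|\we|\le W$ in $B$, then
$$\osc_B\Phi\le C\bigl(V+W\Lambda(B)+\|\nabla\om\|_{L^2(B)}\bigr).$$
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(B)$ and $\min_{\overline B}\Phi=\Phi(z_0)=-2d$. We may assume that $d>12(V+W\Lambda)$. Let $\rho$ be the distance from $z_0$ to the set $\overline B\cap\{\Phi\ge-d\}$, which contains $S$. Let $G$ be the component of $B\cap B_{2\rho}(z_0)\cap\{\Phi<-d\}$ containing $z_0$. Put $s_0=\inf_G|\om|$ and $s_1=\sup_G|\om|$. Since $B_\rho(z_0)\subset G$, we have $s_0\rho\le\Lambda$.

We claim that $s_0>0$. Since $\Phi$ is not constant, $\om(z_1)\ne0$ for some $z_1\in G$. If $s_0=0$, then for small $s>0$ the component of $G\cap\{|\om|>s\}$ containing $z_1$ has a boundary point in $G$, and there $|\om|=s$. Lemma~\ref{lPB} gives $d/s\le6V/s+O(1)$ as $s\to0$, a contradiction.

Lemma~\ref{lPB} now applies to $G$ and gives
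$$\frac d{s_0}-\frac{2d}{s_1}\le\frac{6V}{s_0}+4W\rho\le\frac{6V+4W\Lambda}{s_0}\le\frac d{2s_0}.$$
Hence $s_1\le4s_0$, and so $|\om\nabla\psi|\le4W\Lambda/\rho$ in $G$.

Define the Lipschitz function $v$ on $B_{2\rho}(z_0)$ by $v=-d-\Phi$ in $G$ and $v=0$ elsewhere. Let $\bar v(r)$ be its mean over $S_r(z_0)$. By \eqref{id},
$$\int_{B_{2\rho}(z_0)}|\nabla v|\le C\rho A,\qquad A=W\Lambda+\|\nabla\om\|_{L^2(B)}.$$
The field $\nabla^\perp\om$ has no flux through circles. Thus $|\bar v'|\le4W\Lambda/\rho$ on $(0,\rho)$, and $\bar v(\rho)\ge d-4W\Lambda$. For $\rho<r<2\rho$ the function $v$ has a zero on $S_r(z_0)$. Otherwise this circle would lie in $G$, and the maximum principle would give $\Phi<-d$ inside it, contrary to the choice of $\rho$. Therefore $\bar v(r)\le\int_{S_r(z_0)}|\nabla v|\,ds\le CA$ for some such $r$. Since also $|\bar v(r)-\bar v(\rho)|\le CA$, we get $d\le CA$.
\end{proof}

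\subsection{Local estimates for the vorticity}

\begin{lemma}\label{lloc}
Let $\we$ be a bounded solution in $B_1$, and put
$$W=\max\{1,\sup_{B_1}|\we|\},\qquad \e=\int_{B_1}|\om|+\Lambda(B_1),\qquad K=\e+\osc_{B_1}\we .$$
Then
\begin{equation}\label{loc1}
\osc_{B_{3/4}}\Phi+\sup_{B_{3/4}}|\om|\le CW\e,
\end{equation}
\begin{equation}\label{loc2}
\sup_{B_{2/3}}\om^2\le CWK^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take a cutoff $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{7/8}$, and let $X=\int\zeta^4\om^2$. Testing $\LL\om=0$ with $\zeta^6\om$ gives $\int|\nabla(\zeta^3\om)|^2\le CWX$. By the inequalities of H\"older and Ladyzhenskaya,
$$X\le\e^{2/3}\Bigl(\int\zeta^{12}\om^4\Bigr)^{1/3}\le C\e^{2/3}(WX^2)^{1/3}.$$
So $X\le CW\e^2$ and $\|\nabla\om\|_{L^2(B_{7/8})}\le CW\e$. Choose $\rho\in(\frac34,\frac78)$ with $\int_{S_\rho}(W|\om|+|\nabla\om|)\,ds\le CW\e$. The maximum principle for $\om$ and Lemma~\ref{lmin}, both in $B_\rho$, give \eqref{loc1}.

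If $W=1$, then \eqref{loc2} follows. Otherwise $W=\sup|\we|$, so $|\we|^2\ge W^2-2WK$, and we use Bernstein's method. Normalize $\inf_{B_{3/4}}\Phi=WK$ and put $H=\Phi^2+\om^2$. In $B_{3/4}$ we have $H\le CW^2K^2$ and, by \eqref{id},
$$\LL H=2\Phi\om^2+2|\nabla\Phi|^2+2|\nabla\om|^2\ge(2WK+|\we|^2)\om^2\ge W^2\om^2 .$$
For a cutoff $\zeta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{2/3}$ we have $\LL(\zeta^2\om^2)\ge-C_1W\om^2$. Thus $\zeta^2\om^2+C_1H/W$ is a subsolution, and the maximum principle gives \eqref{loc2}.
\end{proof}

We also need a standard consequence of $\LL\om=0$. If $|\we|\le W$ and $|\om|\le s$ in $B_{2r}(z)$, and $Wr\ge\frac1{20}$, then
\begin{equation}\label{cacc}
\int_{B_\rho(z)}|\nabla\om|^2\le CWs^2\rho\qquad(0<\rho\le r).
\end{equation}
For $\rho\ge\frac1{20W}$ this is Caccioppoli's inequality. For smaller $\rho$ it follows from the interior estimate $|\nabla\om|\le CWs$ in $B_{1/(20W)}(z)$.

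\subsection{The pressure and the flow angle}

\begin{lemma}\label{lgap}
Let $\we$ be a solution near $\overline B_b$. Let $v\ge0$ be Lipschitz on $\overline B_b$ and vanish on $S_b$. Put $T=\max v$ and $G=\{0<v<T\}$. Suppose that $0<\eta W^2\le|\we|^2\le W^2$ in $G$, that
$$\int_{G\cap B_r(z)}|\nabla\om|^2\le F^2\,\frac rb\qquad\text{for all disks }B_r(z),$$
and that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\nabla v=\pm W^2\nabla\theta$ in $G$;
\item[\rm(ii)] $\nabla v=\pm\nabla p$ in $G$, and $\we\ne\mathbf0$ on $\{v>0\}$;
\item[\rm(iii)] $\nabla v=\pm\nabla p$ in $G$, $\we\ne\mathbf0$ on $\{v<T\}$, and $\int_{S_b}d\theta=0$.
\end{itemize}
Then $T\le4F/\eta$.
\end{lemma}

\begin{proof}
For almost every $t\in(0,T)$ the set $\{v=t\}=\partial\{v>t\}$ is a finite union of smooth closed curves, of total length $P(t)>0$. The integral of $dp$ over this boundary vanishes. In cases (ii) and (iii) so does the integral of $d\theta$, by Stokes' theorem in $\{v>t\}$ or in $\{v<t\}$. Put $G_t=\{t<v<T\}$. By the coarea formula, $\int_{G_t}\nabla v\cdot\nabla^\perp p=0$ in case (i), and $\int_{G_t}\nabla v\cdot\nabla^\perp\theta=0$ in the other two cases. Substituting \eqref{angle}, we find in every case that
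$$\eta\int_{G_t}|\nabla v|^2\le\int_{G_t}|\nabla v||\nabla\om| .$$
The set $G_t$ is covered by disks whose radii add up to at most $P(t)/2$. Hence $|G_t|\le P(t)^2$ and $\int_{G_t}|\nabla\om|^2\le F^2P(t)/b$. So the function $Y(t)=\int_{G_t}|\nabla v|=\int_t^TP$ satisfies
$$Y\le\frac F{\eta\sqrt b}\,(-Y')^{3/2},\qquad Y(0)\le\frac{\sqrt\pi\,bF}\eta .$$
The first inequality says that $-(Y^{1/3})'\ge\frac13(\eta\sqrt b/F)^{2/3}$ on $(0,T)$. With the second, this gives $T\le3\pi^{1/6}F/\eta$.
\end{proof}

\section{Proofs}\label{sproofs}

\prf{tpw} The main point is that, in the notation of Lemma~\ref{lloc},
\begin{equation}\label{decay}
\osc_{B_{r_0}}\we\le\frac1{16}K+C\e
\end{equation}
for some universal $r_0\in(0,\frac1{16})$.

\step{Step 1} If $W=1$, then $|\om|\le C\e$ in $B_{3/4}$. There $\we$ differs from a harmonic field by at most $C\e$, and \eqref{decay} holds for all small $r_0$. So let $W=\sup|\we|$. Fix $\eta=10^{-5}$ and put
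$$\gamma=\eta^2WK,\qquad h=2(\Phi(0)-p).$$
We may assume that $\e/K$ is less than a small universal constant, since otherwise \eqref{decay} is trivial. Then $K\le3W$, so $\gamma\le\frac14\eta W^2$. By \eqref{loc1},
\begin{equation}\label{hw}
\bigl|h-|\we|^2\bigr|\le\gamma,\qquad \osc h\le3WK\qquad\text{in }B_{1/2}.
\end{equation}
By \eqref{loc2} and \eqref{cacc}, for all disks
\begin{equation}\label{mor}
\int_{B_{1/2}\cap B_r(z)}|\nabla\om|^2\le CW^2K^2r .
\end{equation}

\step{Step 2} On $O=B_{1/2}\cap\{h>\eta W^2\}$ we have $\frac12\eta W^2\le|\we|^2\le W^2$. By \eqref{angle}, the field
$$|\we|^{-2}(\nabla h+2\nabla^\perp\om)=2\nabla^\perp\theta$$
is divergence free where $\we\neq\mathbf0$. Put $h_0=\max\{\eta W^2,\inf_{B_{1/2}}h-WK\}$. In $B_{1/2}$ the function $(h-h_0)_+$ is at most $4WK$, and it is positive exactly on $O$. Testing with $\zeta^2(h-h_0)_+$, where $\zeta$ is a cutoff, we obtain
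$$\int_{O\cap B_{1/4}}\bigl(|\nabla h|^2+W^4|\nabla\theta|^2\bigr)\le CW^2K^2 .$$
Consequently, if $r_0$ is small enough, there is $b\in(r_0,\sqrt{r_0})$ with
\begin{equation}\label{good}
\int_{O\cap S_b}\bigl(|\nabla h|+W^2|\nabla\theta|\bigr)\,ds\le\frac{CWK}{\sqrt{\ln(1/r_0)}}\le\gamma .
\end{equation}
We shall apply Lemma~\ref{lgap} in $B_b$, always with $G\subset O$. By \eqref{mor} we may take $F=CWKr_0^{1/4}$. For small $r_0$ the conclusion of the lemma then gives $T\le\gamma/2$.

\step{Step 3} Let $t=\min_{S_b}h$ and $t_+=\max\{t,\eta W^2\}+\gamma$. By \eqref{good}, $h\le t_+$ on $S_b$. Lemma~\ref{lgap}(ii) with $v=\frac12(h-t_+)_+$ gives $h\le t_++\gamma$ in $B_b$.

\step{Case I: $t\le2\eta W^2$} By \eqref{hw}, $|\we|^2\le3\eta W^2$ in $B_b$. In particular $K\ge W/2$. Hence $\osc_{B_b}\we\le7\sqrt\eta\,K$.

\step{Case II: $t>2\eta W^2$} Now $S_b\subset O$, and \eqref{good} shows that $\int_{S_b}d\theta=0$. Apply Lemma~\ref{lgap}(iii) to $v=\frac12\min\{(t-h)_+,\eta W^2\}$. Since $\gamma<\eta W^2$, it gives $h\ge t-\gamma$ in $B_b$. Thus
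$$\eta W^2\le t-2\gamma\le|\we|^2\le t+3\gamma\qquad\text{in }B_b,$$
and $\theta$ is single-valued there. Apply Lemma~\ref{lgap}(i) to $W^2(\theta-\max_{S_b}\theta)_+$ and to $W^2(\min_{S_b}\theta-\theta)_+$. With \eqref{good} this gives $W^2\osc_{B_b}\theta\le2\gamma$. Again $\osc_{B_b}\we\le7\sqrt\eta\,K$.

\medskip
Since $7\sqrt\eta<\frac1{16}$, estimate \eqref{decay} is proved.

\step{Step 4} Rescale to $R=1$. Let $\mathcal E$ be the sum in parentheses in \eqref{pw}, and let $\mu(t)=\sup_{B_t}|\we-\we_{B_1}|$. For $t<s<1$ apply \eqref{decay} in the disks $B_{s-t}(z)$, $z\in B_t$, and compare $\we(z)$ with its mean over $B_{r_0(s-t)}(z)$. This gives
$$\mu(t)\le\tfrac18\mu(s)+C(s-t)^{-2}\mathcal E .$$
Iteration along $t_j=\frac34-2^{-j-2}$, $j\ge0$, yields $\mu(\frac12)\le C\mathcal E$. \qed

\prf{tmain} We prove \eqref{main2} first. In this proof $\e=M_\om+M/N$.

\step{Step 1} Let $z\ne0$ and $Nr_1\le|z|\le r_2/N$, and put $B=B_{|z|/2}(z)$. Choose $\rho_1\in(r_1,2r_1)$ and $\rho_2\in(r_2/2,r_2)$ with $\int_{S_{\rho_j}}|\nabla\we|\,ds\le2M$. If $r_1=0$, the inner circle is omitted. By the Cauchy--Pompeiu formula, $w_1-iw_2$ is the sum of its Cauchy integrals over these circles and of a constant multiple of the Cauchy transform of $\om1_{\Omega_{\rho_1,\rho_2}}$.

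In $B$ the derivatives of the two integrals are bounded by $CMr_1/|z|^2$ and $CM/r_2$. The part of the transform that comes from $B_{|z|}(z)$ has mean modulus at most $CM_\om$ over $B$. The remaining part has gradient at most $CM_\om/|z|$ in $B$, by summation over dyadic annuli. So the mean oscillation of $\we$ over $B$ is at most $C\e$. Also $\Lambda(B)\le M_\om$. Theorem~\ref{tpw} gives
\begin{equation}\label{whit}
\osc_{B_{|z|/4}(z)}\we\le C\e .
\end{equation}

It remains to bound the oscillation of $\bar\we$ on a compact interval $J\subset[Nr_1,r_2/N]\setminus\{0\}$. Put $m=\max_J|\bar\we|$. We may assume that $m/\e$ exceeds a large universal constant. As in \cite{KR}, it suffices to treat intervals $[a,b]\subset J$ on which $|\bar\we|\ge m/2$. Indeed, consider the largest such interval around a maximum point of $|\bar\we|$. Either it is $J$, or the oscillation on it is at least $m/2$. By \eqref{whit},
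$$\tfrac13m\le|\we|\le2m\qquad\text{in }\Omega_{3a/4,\,5b/4},$$
and $\theta$ is single-valued there.

\step{Step 2} Apply Lemma~\ref{lloc}, rescaled, in the disks \eqref{whit} with $|z|=b$. Together with the maximum principle it gives
$$\om^2\le C\e^2\bigl(m/b+1/b^2\bigr)\qquad\text{in the whole disk }B_{7b/6}.$$
By \eqref{BS}, the oscillation of $\bar\we$ on $[0,\min\{b,1/m\}]$ is then at most $C\e$. So we may assume that $a\ge1/m$ and, by \eqref{whit}, that $b>2a$. Now
\begin{equation}\label{ann}
\om^2\le s^2:=\frac{C\e^2m}b\ \text{ in }B_{7b/6},\qquad
\osc_{B_{|z|/6}(z)}\Phi\le Cm\e\ \text{ for }a\le|z|\le b,
\end{equation}
where the second bound is \eqref{loc1}. By \eqref{cacc},
$$\int_{\Omega_{a,b}\cap B_\rho(z)}|\nabla\om|^2\le Cm^2\e^2\,\frac\rho b$$
whenever $a\le|z|\le b$ and $\rho\le|z|/12$. Summation over dyadic annuli extends this bound to all disks.

\step{Step 3} Let $u$ be one of the functions $\pm p$, $\pm4m^2\theta$. By \eqref{whit} and \eqref{ann}, $\osc_{S_r}u\le Cm\e$ for $a\le r\le b$. Suppose that $T=\min_{S_r}u-\max_{S_b}u>0$. Put
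$$v=\min\{(u-\max_{S_b}u)_+,\,T\}\ \text{ in }\overline\Omega_{r,b},\qquad v=T\ \text{ in }B_r .$$
Lemma~\ref{lgap}(i) or (iii), with $W=2m$ and $\eta=\frac1{36}$, gives $T\le Cm\e$. Therefore
\begin{equation}\label{pth}
\osc_{\Omega_{a,b}}p+m^2\osc_{\Omega_{a,b}}\theta\le Cm\e .
\end{equation}
After a rotation we thus have $w_1\ge m/4$ in $\Omega_{a,b}$.

\step{Step 4} Normalize $\min_{S_b}\Phi=0$. Then $\Phi\le Cm\e$ in $B_b$. The function $H=\Phi+4s^2(x+b)/m$ satisfies $0\le H-\Phi\le C\e^2$ and $\LL H\le0$ in $\Omega_{a,b}$. Suppose that its minimum over $\overline\Omega_{a,b}$ is $-d<0$. This minimum is attained on $S_a$, so $H(-2a,0)\le-d+Cm\e$ by \eqref{ann}.

On the other hand, $H+de^{m(x+a)/4}$ is a supersolution in $B_b\cap\{x<-a\}$, and it is nonnegative on the boundary of this set. Since $ma\ge1$, we get $H(-2a,0)\ge-de^{-1/4}$. Hence $d\le Cm\e$, and $\osc_{\Omega_{a,b}}\Phi\le Cm\e$. Together with \eqref{pth} this gives $\osc_{\Omega_{a,b}}\we\le C\e$, which proves \eqref{main2}.

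\step{Step 5} The part of $[r_1,r_2]$ not covered by \eqref{main2} lies in $[r_1,Nr_1]\cup[r_2/N,r_2]$. By \eqref{BS}, its contribution to $|\bar\we(r_2)-\bar\we(r_1)|$ is at most
$$C\min\bigl\{M_\om\ln N,\ \sqrt{D_\om\ln N}\bigr\}.$$
The choice $N=8+M/M_\om$ gives \eqref{main1}, since $M_\om\le\sqrt2M$. The choice $N=8+M/\sqrt{D_\om}$ gives \eqref{main3}. If $M_\om=0$, then $\bar\we$ is constant by \eqref{BS}. \qed

\prf{tS} We may assume that $\overline\Pi\subset B_{R/2}$. We work in the half-disk $Q=B_R\cap\{y>0\}$, whose curved boundary we denote by $\Sigma$. In this proof the positive constants $c,C$ may depend on $\Psi_0$ and $R$.

By the maximum principle, $\Psi_0>0$ in $\Pi$ and $\Psi_0<0$ in $\{y>0\}\setminus\overline\Pi$. By Hopf's lemma, $\nabla\Psi_0\ne0$ on the zero set $\Gamma\cup\{y=0\}$, except at the corners $(\pm1,0)$. The kernel of $\GG$ is
$$g(z,z')=\frac1{4\pi}\ln\Bigl(1+\frac{4yt}{|z-z'|^2}\Bigr),\qquad z=(x,y),\quad z'=(x',t).$$
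If $\ell$ is the inverse of $f|_{[0,1]}$, then
\begin{equation}\label{dx}
-\partial_x\Psi_0(z)=\int_0^{f(0)}\bigl[g\bigl(z,(\ell(t),t)\bigr)-g\bigl(z,(-\ell(t),t)\bigr)\bigr]\,dt .
\end{equation}
So $\Psi_0$ decreases in $|x|$. For small $\delta>0$ the set $\{y>0:\Psi_0(0,y)>\delta\}$ is an interval, and hence $Q\cap\{\Psi_0>\delta\}$ is connected.

Choose $t_0>0$ such that $1-\ell(t)\le t$ for $t\le t_0$. Let $|z-(1,0)|<\rho$ with $\rho$ small. The first term in the integrand of \eqref{dx} is at least $cy/t$ for $\rho\le t\le t_0$, and the second is at most $Cy$. Therefore
\begin{equation}\label{corner}
|\partial_x\Psi_0|\ge\lambda(\rho)\,y\ \text{ in }Q\cap B_\rho(\pm1,0),\qquad \lambda(\rho)\to\infty\ \text{ as }\rho\to0 .
\end{equation}

Let $A\ge2$ be a constant, to be fixed in Step~4. For $0<\delta<1$ put $E_\delta=Q\cap\{|\Psi_0|\le\delta\}$ and
$$\KK_\delta=\bigl\{\sigma\in L^2(Q):\ 0\le\sigma\le A,\ \ \|\sigma-1_\Pi\|_{L^2(Q\setminus E_\delta)}\le\delta\bigr\}.$$

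\step{Step 1: the harmonic correction} We claim that
$$\mathcal F=\{\delta^{-1}\GG(\sigma-1_\Pi):\ 0<\delta<1,\ \sigma\in\KK_\delta\}$$
is precompact in $C(\overline Q)$. Split the density $\delta^{-1}(\sigma-1_\Pi)$ into three parts.

The part outside $E_\delta$ is bounded in $L^2$, so its potentials form a precompact family. Next, by \eqref{corner}, the section of $E_\delta\cap B_\rho(\pm1,0)$ at height $t$ has length at most $2\delta/(\lambda(\rho)t)$. The potential of the part near the corners is thus at most
$$\frac{CA}{\lambda(\rho)}\int_0^\infty\ln\frac{y+t}{|y-t|}\,\frac{dt}t\le\frac{CA}{\lambda(\rho)} .$$
Finally, $\nabla\Psi_0\ne0$ on the zero set away from the corners. So the rest of $E_\delta$ meets every disk of radius $r$ in a set of area at most $C_\rho\delta r$. For fixed $\rho$ the corresponding potentials are therefore bounded and equicontinuous. Letting $\rho\to0$ proves the claim.

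By Walsh's theorem \cite{W}, every continuous function on a Jordan curve is a uniform limit of harmonic polynomials. Apply it to the union of $\Gamma$ and its mirror image. It follows that each $\phi\in\overline{\mathcal F}$ can be approximated uniformly on $\Gamma$ by harmonic polynomials that are odd in $y$. A finite net in $\overline{\mathcal F}$ and a partition of unity now give a continuous map $\mathcal P$ from $\overline{\mathcal F}$ into the convex hull of finitely many such polynomials, with $|\phi-\mathcal P\phi|\le\frac14$ on $\Gamma$. This map does not depend on $\delta$. The functions $\phi-\mathcal P\phi$ are uniformly bounded and equicontinuous, and they vanish on $\{y=0\}$. So they are less than $\frac12$ in modulus in a fixed neighborhood of $\{\Psi_0=0\}$.

For $\sigma\in\KK_\delta$ define
$$\Psi=\Psi_\sigma=\Psi_0+\delta(\phi-\mathcal P\phi),\qquad \phi=\delta^{-1}\GG(\sigma-1_\Pi),\qquad \ve=\nabla^\perp\Psi .$$
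Then $-\Delta\Psi=\sigma$ in $Q$ and $\Psi=0$ on $\{y=0\}$. Since $|E_\delta|\to0$, for every $q<\infty$
\begin{equation}\label{close}
\sup_{\sigma\in\KK_\delta}\bigl(\|\sigma-1_\Pi\|_{L^q(Q)}+\|\Psi_\sigma-\Psi_0\|_{W^{2,q}(Q)}\bigr)\to0\qquad\text{as }\delta\to0 .
\end{equation}
From now on $\delta$ is fixed and sufficiently small, depending on $A$. By construction,
\begin{equation}\label{sign}
\Psi>\delta/2\ \text{ on }Q_+=Q\cap\{\Psi_0>\delta\},\qquad
\Psi<-\delta/2\ \text{ on }Q_-=Q\cap\{\Psi_0<-\delta\}.
\end{equation}
By \eqref{close}, $\Psi$ is also $C^1$-close to $\Psi_0$. This gives the following properties, with constants \emph{independent of $A$ and $\delta$}.
\begin{itemize}
\item We have $|\ve|\le C$ and $\int_Q\sigma\le C$.
\item Near $\Sigma$ we have $-Cy\le\Psi\le-cy$. The derivative of $\Psi$ along $\Sigma$ does not vanish near the two ends of $\Sigma$.
\item In a fixed thin strip $\UU=\{|x|\le\frac12,\ |y-f(x)|<\beta_0\}$ we have $v_1=-\partial_y\Psi\ge c$. Moreover, $\Psi\ge c$ on the lower edge of $\UU$, $\Psi>0$ below it, and $\Psi\le-c$ on and above the upper edge.
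\end{itemize}

\step{Step 2: the linear problem} Let $I=\Sigma\cap\{x<0,\ 0<y<\delta^2\}$. For $\nu>0$ and $\sigma\in\KK_\delta$ let $u$ be the bounded solution of
\begin{equation}\label{lin}
\nu\Delta u=\ve\cdot\nabla u\ \text{ in }Q,\qquad u=1\ \text{ on }I,\qquad u=0\ \text{ on }\partial Q\setminus\overline I .
\end{equation}
Then $0\le u\le1$. Take any sequences $\nu_n\to0$ and $\sigma_n\in\KK_\delta$. We show that, along a subsequence,
\begin{equation}\label{conv}
u_n\to u_*=\mathrm{const}\ \text{ uniformly on }Q_+,\qquad u_n\to0\ \text{ uniformly on }Q_- .
\end{equation}

We may assume that $\Psi_n\to\Psi_\infty$ in $C^1(\overline Q)$, with $\Psi_\infty\in W^{2,4}(Q)$. Let $\eta$ be a smooth function equal to $0$ on $[-\delta/8,\delta/8]$ and to $1$ outside $[-\delta/4,\delta/4]$. Since $|\Psi_n|\le C\delta^2$ on $I$, the function $\eta(\Psi_n)u_n$ vanishes on $\partial Q$. Test \eqref{lin} with $\eta(\Psi_n)^2u_n$. The drift term drops out and $\nu_n$ cancels. So $u_n$ is bounded in $H^1(\{|\Psi_\infty|>\delta/3\})$, and a weak limit $u_\infty$ satisfies $\nabla^\perp\Psi_\infty\cdot\nabla u_\infty=0$ there.

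The critical values of a $W^{2,4}$ function of two variables form a null set \cite{dP}. By the coarea formula and Fatou's lemma we can therefore choose $t\in(\delta/3,\delta/2)$ and a subsequence with the following properties. The set $\{|\Psi_\infty|=t\}$ is a finite union of disjoint $C^1$ curves. On each of them $u_n$ is bounded in $H^1$ and converges uniformly to $u_\infty$, which is constant on that curve.

The curves of level $t$ are closed, and by \eqref{sign} one of them surrounds the connected set $Q_+$. The maximum principle gives the first half of \eqref{conv}. The level $-t$ meets $\partial Q$ at exactly two points, so it contains an arc joining them. On this arc $u_n\to0$, because $u_n$ vanishes at its ends. The arc and $\Sigma\cap\{\Psi_\infty\le-t\}$ bound a domain in which $u_n\to0$ uniformly. This domain contains $Q_-$. Indeed, $Q_-$ misses the arc by \eqref{sign}, and each of its components reaches $\Sigma$, since $\Psi_0$ is harmonic there. This proves \eqref{conv}.

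\step{Step 3: the filament fills the eddy} We claim that $u_*\ge c_0>0$, where $c_0$ is independent of $A$ and $\delta$. Omit the index $n$, and put $\xi=\Psi/\sqrt\nu$ and $\LL^*=\nu\Delta+\ve\cdot\nabla$. For $Z=\zeta(x,\xi)$ we have
\begin{equation}\label{adj}
\LL^*Z=|\ve|^2\zeta_{\xi\xi}+v_1\zeta_x+\sqrt\nu\,(2\Psi_x\zeta_{x\xi}-\sigma\zeta_\xi)+\nu\zeta_{xx}.
\end{equation}
Testing $-\Delta\Psi=\sigma$ with truncations of $\Psi$ gives
\begin{equation}\label{strip}
\int_{\{t<\Psi<t+h\}}|\ve|^2\le Ch\qquad(t\in\R,\ h>0).
\end{equation}
We use three test functions. They follow $u$ from the inlet to $\UU$, then across the separatrix, and then into the eddy.

(1) Let $\chi(x)$ be smooth and nonincreasing, equal to $1$ for $x\le-\frac12$ and to $0$ for $x\ge-\frac14$. Let $0\le\alpha\in C_c^\infty(-2,-1)$ with $\int\alpha=1$, and let $\kappa\ge2$. Take $\zeta=\chi(x)\alpha(\xi/\kappa)$. For small $\nu$ the support of $Z$ meets $\partial Q$ only in $I$. There $1-u$ vanishes and has nonpositive outer normal derivative. Green's formula gives $\int(1-u)\LL^*Z\ge0$. By \eqref{adj} and \eqref{strip},
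$$\int(1-u)\,v_1|\chi'|\,\alpha(\xi/\kappa)\le C\sqrt\nu/\kappa+C\nu .$$
The integrand is supported in $\UU$, and integration in $y$ gives $\int v_1|\chi'|\alpha(\xi/\kappa)=\kappa\sqrt\nu$. Fix $\kappa$ large. For small $\nu$ we obtain
\begin{equation}\label{in1}
\int_X|\chi'|\,u\ge c\sqrt\nu,\qquad X=\UU\cap\{x<-\tfrac14,\ -2\kappa<\xi<-\kappa\}.
\end{equation}

(2) Let $\beta(\xi)$ be smooth, equal to $1$ for $\xi\le0$ and to $0$ for $\xi\ge1$. In $\UU$ take
$$\zeta=(1-\chi(x))\,e^{\mu x}\,\tau_+^3\,\beta(\xi),\qquad \tau=\xi-1+4\kappa(\tfrac12-x),$$
and extend $Z$ by zero. This is a $W^{2,4}$ function whose support is compact in $Q$ and has area at most $C\sqrt\nu$. For $\xi\le0$ the first two terms of \eqref{adj} add up to
$$e^{\mu x}\Bigl[v_1|\chi'|\tau_+^3+(1-\chi)\,\tau_+\bigl(6|\ve|^2-12\kappa v_1\tau+\mu v_1\tau^2\bigr)\Bigr].$$
Since $v_1\ge c$, we can fix $\mu$ so large that the quadratic polynomial in $\tau$ is nonnegative. On $X$ we have $\tau\ge\kappa-1\ge1$. For $0<\xi<1$ the first two terms of \eqref{adj} are bounded by $C$. The remaining terms contribute $O(\nu)$ to the integral. So the identity $\int u\LL^*Z=0$ and \eqref{in1} give, for small $\nu$,
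\begin{equation}\label{in2}
\int_{\{0<\xi<1\}}u\,|\ve|^2\ge c\sqrt\nu .
\end{equation}

(3) Take $\zeta=\zeta(\xi)$ with $\zeta(0)=0$ and $\zeta'=\min\{\xi_+,1\}$. Then $Z$ vanishes near $\Sigma$, and $Z=u=0$ on $\{y=0\}$. Hence $\int u\LL^*Z=0$, that is,
$$\int_{\{0<\xi<1\}}u\,|\ve|^2=\sqrt\nu\int u\,\sigma\,\zeta'(\xi).$$
By \eqref{in2}, $\int u_n\sigma_n\ge c$. Passing to the limit, we find
$$c\le u_*|\Pi|+|E_\delta|+\sup_{\sigma\in\KK_\delta}\|\sigma-1_\Pi\|_{L^1(Q)} .$$
For small $\delta$ the claim follows from \eqref{close}.

\step{Step 4: the fixed point} Fix $A=2+1/c_0$ and a point $z_c\in Q_+$. With $u$ given by \eqref{lin}, define
$$\mathcal T\sigma=\frac u{\max\{u(z_c),1/A\}} .$$
Then $0\le\mathcal T\sigma\le A$. Steps 2 and 3 apply to arbitrary sequences. So for all small $\nu$ and all $\sigma\in\KK_\delta$ we have $u(z_c)>1/A$ and $\mathcal T\sigma\in\KK_\delta$. For fixed $\nu$, the map $\mathcal T$ is continuous in $L^2(Q)$ and has precompact range, by local elliptic estimates and uniqueness for \eqref{lin}. The set $\KK_\delta$ is closed and convex. Schauder's theorem gives a fixed point $\sigma$, and
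$$-\Delta\Psi=\sigma,\qquad \nu\Delta\sigma=\nabla^\perp\Psi\cdot\nabla\sigma\qquad\text{in }Q .$$
Both $\Psi$ and $\sigma$ vanish on $\{y=0\}$, so their odd extensions satisfy the same system in $B_R$. This is the vorticity form of the steady Navier--Stokes equations for $\ve=\nabla^\perp\Psi$. Let $\delta\to0$ with $\nu\le\delta$, and use \eqref{close}. \qed

\prf{tsharp} (a) As in \cite{KZ}, we add a large potential flow in order to freeze the vorticity. Let $\mathbf u_0=(\varphi(y),0)$ with $\varphi$ smooth. Take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. On the torus $(\R/10\mathbb Z)^2$ put $\mathcal A\mathbf g=\chi\mathbf g-(\chi\mathbf g)(\cdot-5\ee_1)$, and consider
$$U\partial_x\ve-\Delta\ve+\nabla p=\mathcal A\bigl[\Delta\mathbf u_0-((\mathbf u_0+\ve)\cdot\nabla)(\mathbf u_0+\ve)\bigr],\qquad\nabla\cdot\ve=0 .$$
The right-hand side contains only frequencies with $\xi_1\ne0$. For these, $\bigl|iU\xi_1+|\xi|^2\bigr|\ge c\sqrt U|\xi|$. So the linear solution operator maps $H^2$ to $H^3$ with norm at most $CU^{-1/2}$. Since $H^2$ is an algebra, the contraction principle gives, for large $U$, a solution with $\|\ve\|_{H^3}=O(U^{-1/2})$. Then $\we=U\ee_1+\mathbf u_0+\ve$ solves \eqref{NS} in $B_{3/2}$, and $\ve\to\mathbf0$ in $C^1$ as $U\to\infty$.

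Now take $\varphi_k=\ln(1+k^2y^2)$, and take $U$ so large that $\|\ve\|_{C^1}\le1$. The functions $\varphi_k$ are bounded in $BMO$. They satisfy $|\varphi_k'|\le2/|y|$, which bounds $M_q$ for $q<1$. Finally, $\varphi_k(0)=0$, while the mean of $\varphi_k$ over $S_r$ tends to infinity.

(b) At infinity $\ve_0=U_0\ee_1+O(|z|^{-2})$ and $\nabla\ve_0=O(|z|^{-3})$. Also $\nabla\ve_0\in L^q(\R^2)$ for $1\le q<\infty$. By Hopf's lemma, the first component of $\ve_0(0)$ is negative. So for large $k$ the fields $\ve_0(k\,\cdot)$ satisfy all the estimates in (b), with $U_0$ in place of $U_k$. Theorem~\ref{tS} gives a solution $\ve_k$ in $B_{2k}$, with some viscosity $\nu_k$, such that
$$\|\ve_k(k\,\cdot)-\ve_0(k\,\cdot)\|_{W^{1,4}(B_2)}\le1/k .$$
For large $k$, the solutions $\we_k(z)=k\nu_k^{-1}\ve_k(kz)$ of \eqref{NS} and the numbers $U_k=k\nu_k^{-1}U_0$ have the required properties. \qed

\end{document}
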